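\documentclass[11pt,reqno]{amsproc}

\usepackage[margin=1.25in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{times}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\RR{{\mathbb R}}
\def\HH{{\mathbb H}}
\def\eps{{\varepsilon}}
\def\phi{\varphi}

\title[A short proof of the equicontinuity criterion]{A short proof of the equicontinuity criterion\\ for the inviscid limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Constantin, Elgindi, Ignatova, and Vicol showed that no-slip Navier-Stokes flows in a half plane converge in the energy norm to the Euler flow, provided the product of their two components is equicontinuous at the wall. We give a short proof of this theorem. In place of a boundary layer construction, we test the Navier-Stokes equations with a moving average of the Euler velocity, taken over a length that does not depend on the viscosity. The argument also shows that an averaged form of the hypothesis is necessary and sufficient.
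\end{abstract}

\maketitle

\section{Introduction}

Let $\HH=\{(x_1,x_2)\colon x_2>0\}$, and fix $T>0$ and $\nu_0>0$. For each $\nu\in(0,\nu_0]$, let $u=u^\nu$ be the finite energy solution of the Navier-Stokes equations
\begin{align}
\partial_t u+u\cdot\nabla u+\nabla p=\nu\Delta u,\qquad \nabla\cdot u=0,\qquad u|_{\partial\HH}=0,
\label{eq:NS}
\end{align}
with datum $u_0=u_0^\nu$. Let $v\in C([0,T];H^s(\HH))$, where $s>2$, solve the Euler equations
\begin{align}
\partial_t v+v\cdot\nabla v+\nabla q=0,\qquad \nabla\cdot v=0,\qquad v_2|_{\partial\HH}=0,
\label{eq:E}
\end{align}
with datum $v_0$. We suppose throughout that
\begin{align}
\lim_{\nu\to0}\|u_0-v_0\|_{L^2(\HH)}=0.
\label{eq:IC}
\end{align}
We write $U(x_1,t)=v_1(x_1,0,t)$ for the slip velocity and $S_\delta=\RR\times(0,\delta)$ for the strip of width $\delta$ along the wall. The inviscid limit is said to hold if
\begin{align}
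\lim_{\nu\to0}\|u-v\|_{L^\infty(0,T;L^2(\HH))}=0.
\label{eq:limit}
\end{align}
The main theorem of Constantin, Elgindi, Ignatova, and Vicol~\cite{CEIV} derives \eqref{eq:limit} from the equicontinuity of $u_1u_2$ at $x_2=0$. The purpose of this note is to simplify its proof.

\subsection{Known criteria and their proofs}
Kato~\cite{Kato} characterized \eqref{eq:limit} by the vanishing of the energy dissipation in a strip of width $O(\nu)$. Later criteria involve tangential derivatives~\cite{TW,Wang}, the size of the velocity in Kato's strip~\cite{Kel07}, the wall stress~\cite{BT}, or the sign of the vorticity~\cite{CKV}. The basic obstacle is that $v$ slips along the wall, and so is not an admissible test function for \eqref{eq:NS}. Kato's remedy is to construct a divergence free boundary layer corrector and to estimate it.

In~\cite{CEIV} the corrector is a solution of the heat equation at scale $\sqrt{\nu t}$, modified at unit scale so that it has zero vertical mean. Its components and their derivatives are bounded in $L^p$, six error terms are estimated, and the last of these is split into a near-wall part and a Gaussian tail. Drivas and Nguyen~\cite{DN} treat smooth bounded domains, assuming equicontinuity of the whole velocity in Kato's strip. The work closest to ours is that of Kelliher~\cite{Kel23}. He carries out Kato's energy argument for a class of correctors $z$ which includes Kato's own, obtained by cutting off a stream function. He reduces \eqref{eq:limit} to the vanishing of the contributions of $u_1u_2\,\partial_2z_1$ and $\nu\nabla u:\nabla z$, and deduces criteria on $u_1u_2$ in layers wider than Kato's. This approach needs no heat kernel, but it still requires a corrector to be built, and scaling bounds to be proved for its components and their derivatives.

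Our proof dispenses with that step. We test \eqref{eq:NS} with the mean $A_\delta v$ of the upward translates of $v$ by distances less than $\delta$. This field vanishes on the wall, and its gradient is
\begin{align}
\nabla A_\delta v=A_\delta\nabla v+\frac{1}{\delta}\,{\bf 1}_{S_\delta}\begin{pmatrix}0&U\\0&0\end{pmatrix}.
\label{eq:grad}
\end{align}
This identity takes the place of the corrector estimates. Its trace shows that $A_\delta v$ is divergence free. Its first term is bounded by $\|\nabla v\|_{L^\infty}$, and its second term produces exactly the mean of $Uu_1u_2$ across the strip. The remaining errors are handled together, by the continuity of translations in $L^2$.

Several ingredients are borrowed. The relative energy scheme is that of~\cite{Kato}, and the use of Gr\"onwall's lemma to absorb the bounded part of the gradient follows the treatment of the term $T_5$ in~\cite{CEIV}. Boundary cutoffs whose width is unrelated to the viscosity appear in work on weak-strong uniqueness and energy conservation~\cite{BSW,BTW,QE}. Translating and then averaging is a classical way to approximate solenoidal fields; see~\cite{BKR} for a recent use in the half space, for fields which vanish on the wall. What we add is the observation that, for a field which slips, this operation isolates the flux $u_1u_2$ through \eqref{eq:grad}.

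\subsection{Results}
The following is Theorem~1.1 of~\cite{CEIV}.

\begin{theorem}\label{thm:main}
Suppose there is a function $0\le\gamma\in L^1(\RR\times(0,T))$ such that to every $\eps>0$ there corresponds a $\rho>0$ with
\begin{align}
|u_1u_2|(x_1,x_2,t)\le\eps\,\gamma(x_1,t)
\quad\mbox{on } S_\rho\times(0,T),\quad\mbox{for all }\nu\in(0,\nu_0].
\label{eq:equi}
\end{align}
Then \eqref{eq:limit} holds.
\end{theorem}

\begin{remark}
The corrector bounds of~\cite{CEIV} involve $\|\partial_1^3U\|_{L^2}$, which the $H^s$ norm of $v$ does not control when $s$ is close to $2$. The proof below differentiates $v$ only once, and covers every $s>2$.
\end{remark}

The hypothesis is used only to bound the quantity
\begin{align}
\Phi(\nu,\delta)=\frac1\delta\int_0^T\!\!\int_{S_\delta}|u_1u_2|\,dx\,dt,
\label{eq:Phi}
\end{align}
and in this averaged form it is also necessary. The next statement may be viewed as a fixed-width counterpart of the criteria in~\cite{Kel23}.

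\begin{theorem}\label{thm:iff}
The limit \eqref{eq:limit} holds if and only if
\begin{align}
\lim_{\delta\to0}\,\limsup_{\nu\to0}\,\Phi(\nu,\delta)=0.
\label{eq:iff}
\end{align}
\end{theorem}

The second criterion of~\cite{CEIV} is an immediate consequence.

\begin{corollary}\label{cor:2}
Let $M>0$. Suppose that for every $\eps>0$ there is a $\rho>0$ such that, for all $\nu\in(0,\nu_0]$,
\begin{align*}
\int_0^T\|\partial_1u_1\|_{L^1(S_\rho)}^2\,dt\le\eps
\qquad\mbox{and}\qquad
\int_0^T\|u_1\|_{L^\infty(S_\rho)}^2\,dt\le M.
\end{align*}
Then \eqref{eq:limit} holds.
\end{corollary}

We do not discuss the third criterion of~\cite{CEIV}, in which the layer depends on $\nu t$. Unlike the arguments of~\cite{DN,Kel23}, ours relies on the wall being flat.

\subsection{Organization of the paper}
Section~\ref{sec:setup} records the standard facts we need about the two equations. Section~\ref{sec:average} defines $A_\delta$ and proves \eqref{eq:grad}. The proof of Theorem~\ref{thm:main} is completed in Section~\ref{sec:conclusion}, and Section~\ref{sec:iff} contains those of Theorem~\ref{thm:iff} and Corollary~\ref{cor:2}.

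\section{Setup of the Proof of Theorem~\ref{thm:main}}
\label{sec:setup}

Let $(\cdot,\cdot)$ and $\|\cdot\|$ be the inner product and norm of $L^2(\HH)$. The gradient of a vector field $f$ is the matrix $(\nabla f)_{ij}=\partial_jf_i$, so that $(\nabla f)a=a\cdot\nabla f$. Constants $C$ depend only on $v$ and $T$.

Of the Navier-Stokes solution we use only the Leray-Hopf properties (see~\cite[Chapter~V]{Sohr}). For $0\le t\le T$, these are the energy inequality
\begin{align}
\frac12\|u(t)\|^2+\nu\int_0^t\|\nabla u\|^2\,d\tau\le\frac12\|u_0\|^2
\label{eq:energy}
\end{align}
and the weak formulation
\begin{align}
(u,\phi)\Big|_0^t=\int_0^t\Big[(u,\partial_t\phi)+(u,(\nabla\phi)u)-\nu(\nabla u,\nabla\phi)\Big]\,d\tau,
\label{eq:weak}
\end{align}
valid for all divergence free $\phi\in C^1([0,T];L^2)\cap C([0,T];H^1_0)$.

Since $s>2$, the fields $v$ and $\nabla v$ are bounded on $\HH\times[0,T]$. Moreover $v$, $\nabla v$, and $\partial_tv$ belong to $C([0,T];L^2)$, the last because it is the Leray projection of $-v\cdot\nabla v$. The norm $\|v(t)\|$ is conserved.

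Set $w=u-v$. By \eqref{eq:IC} we may assume that $\|w(0)\|\le1$, and then \eqref{eq:energy} gives $\|u\|+\|w\|\le C$. The fields $u$ and $w$ are divergence free and tangent to the wall, hence orthogonal to $\nabla q$ and to $\nabla|v|^2$. That is,
\begin{align}
(u,\partial_tv+(\nabla v)v)=0\qquad\mbox{and}\qquad (v,(\nabla v)w)=0.
\label{eq:orth}
\end{align}
Expanding $\|u-v\|^2$, and using \eqref{eq:energy} and the conservation of $\|v\|$, we obtain
\begin{align}
\frac12\|w(t)\|^2\le\frac12\|w(0)\|^2-\nu\int_0^t\|\nabla u\|^2\,d\tau-(u,v)\Big|_0^t.
\label{eq:rel}
\end{align}
It remains to estimate the last term.

\section{A moving average of the Euler flow}
\label{sec:average}

For $0<\delta\le1$ and a function $f$ on $\HH$, extended by zero to $x_2<0$, define
\begin{align*}
A_\delta f(x)=\frac1\delta\int_0^\delta f(x_1,x_2-h)\,dh=\frac1\delta\int_{(x_2-\delta)_+}^{x_2}f(x_1,y)\,dy.
\end{align*}
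On vectors and matrices $A_\delta$ acts entry by entry. As an average of translations, $A_\delta$ is a contraction on $L^2$ and on $L^\infty$, and $A_\delta f\to f$ in $L^2$ as $\delta\to0$. Because the $A_\delta$ are contractions, this convergence is uniform on compact subsets of $L^2$, in particular on continuous images of $[0,T]$. Therefore
\begin{align}
\eta(\delta):=\sup_{0\le t\le T}\Big(\|A_\delta v-v\|+\|A_\delta\nabla v-\nabla v\|+\|A_\delta\partial_tv-\partial_tv\|\Big)\to0
\quad\mbox{as }\delta\to0.
\label{eq:eta}
\end{align}

\begin{lemma}\label{lem:A}
The field $A_\delta v$ satisfies \eqref{eq:grad} and is admissible in \eqref{eq:weak}. Moreover, $\|\nabla A_\delta v\|^2\le C/\delta$.
\end{lemma}

\begin{proof}
Clearly $A_\delta v$ vanishes at $x_2=0$, and $A_\delta$ commutes with $\partial_t$ and $\partial_1$. By the fundamental theorem of calculus,
\begin{align*}
\delta\,\partial_2A_\delta v&=v(x_1,x_2)-{\bf 1}_{x_2>\delta}\,v(x_1,x_2-\delta),\\
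\delta\,A_\delta\partial_2v&=v(x_1,x_2)-v(x_1,(x_2-\delta)_+).
\end{align*}
The difference of the right sides is ${\bf 1}_{S_\delta}\,v(x_1,0)={\bf 1}_{S_\delta}\,(U,0)$, which proves \eqref{eq:grad}. Taking the matrix trace in \eqref{eq:grad} gives $\nabla\cdot A_\delta v=A_\delta(\nabla\cdot v)=0$. Since $U\in C([0,T];L^2(\RR))$, the same formula shows that $A_\delta v\in C([0,T];H^1_0)$, with $\|\nabla A_\delta v\|\le\|\nabla v\|+\delta^{-1/2}\|U\|_{L^2(\RR)}$.
\end{proof}

\section{Conclusion of the Proof of Theorem~\ref{thm:main}}
\label{sec:conclusion}

Write $G=A_\delta\nabla v$, and take $\phi=A_\delta v$ in \eqref{eq:weak}. By \eqref{eq:grad},
\begin{align}
(u,A_\delta v)\Big|_0^t=\int_0^t\Big[(u,A_\delta\partial_tv)+(u,Gu)+\frac1\delta\int_{S_\delta}Uu_1u_2\,dx-\nu(\nabla u,\nabla A_\delta v)\Big]\,d\tau.
\label{eq:test}
\end{align}
Since $u=v+w$, we have $(u,Gu)=(w,Gw)+(u,Gv)+(v,Gw)$. Subtracting the two vanishing quantities in \eqref{eq:orth}, we find that the first two terms in the integrand add up to
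\begin{align*}
(w,Gw)+(u,A_\delta\partial_tv-\partial_tv)+(u,(G-\nabla v)v)+(v,(G-\nabla v)w).
\end{align*}
The absolute value of this sum is at most $C\|w\|^2+C\eta(\delta)$, because $\|G\|_{L^\infty}$, $\|v\|_{L^\infty}$, $\|u\|$, and $\|w\|$ are all bounded by $C$. The third term in the integrand contributes at most $\|U\|_{L^\infty}\Phi(\nu,\delta)$ in absolute value. Replacing $A_\delta v$ by $v$ on the left side of \eqref{eq:test} costs at most $C\eta(\delta)$. Thus \eqref{eq:rel} becomes
\begin{align*}
\frac12\|w(t)\|^2&\le\frac12\|w(0)\|^2+C\int_0^t\|w\|^2\,d\tau+C\eta(\delta)+C\Phi(\nu,\delta)\\
&\quad+\nu\int_0^t\Big[(\nabla u,\nabla A_\delta v)-\|\nabla u\|^2\Big]\,d\tau.
\end{align*}
The last integrand is at most $\frac14\|\nabla A_\delta v\|^2\le C/\delta$. By Gr\"onwall's lemma, for every $\delta\in(0,1]$,
\begin{align}
\sup_{0\le t\le T}\|w(t)\|^2\le C\Big(\|w(0)\|^2+\frac\nu\delta+\eta(\delta)+\Phi(\nu,\delta)\Big).
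\label{eq:key}
\end{align}

Now fix $\eps>0$, and let $\rho$ be as in \eqref{eq:equi}. By \eqref{eq:eta} we can choose $\delta\le\min\{\rho,1\}$, independent of $\nu$, with $\eta(\delta)\le\eps$. Then $\Phi(\nu,\delta)\le\eps\|\gamma\|_{L^1}$ for all $\nu$, and \eqref{eq:key} and \eqref{eq:IC} give
\begin{align*}
\limsup_{\nu\to0}\,\sup_{0\le t\le T}\|w(t)\|^2\le C\eps\,\big(1+\|\gamma\|_{L^1}\big).
\end{align*}
As $\eps$ is arbitrary, \eqref{eq:limit} follows. \qed

\section{Proofs of Theorem~\ref{thm:iff} and Corollary~\ref{cor:2}}
\label{sec:iff}

\begin{proof}[Proof of Theorem~\ref{thm:iff}]
The estimate \eqref{eq:key} was derived without using \eqref{eq:equi}. If \eqref{eq:iff} holds, we let $\nu\to0$ and then $\delta\to0$ in \eqref{eq:key}, and obtain \eqref{eq:limit}.

Conversely, \eqref{eq:limit} implies that $u_1u_2\to v_1v_2$ in $L^\infty(0,T;L^1(\HH))$. Since $v_2$ vanishes on the wall, $\|v_2\|_{L^2(S_\delta)}\le\delta\|\partial_2v_2\|$. Hence, for each fixed $\delta$,
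\begin{align*}
\lim_{\nu\to0}\Phi(\nu,\delta)=\frac1\delta\int_0^T\!\!\int_{S_\delta}|v_1v_2|\,dx\,dt\le\int_0^T\|v_1\|_{L^2(S_\delta)}\|\partial_2v_2\|\,dt.
\end{align*}
The right side tends to zero with $\delta$, by dominated convergence.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:2}]
Given $\eps$, let $\rho$ be as in the hypothesis. From $u_2=-\int_0^{x_2}\partial_1u_1\,dy$ we get $\int_\RR|u_2|\,dx_1\le\|\partial_1u_1\|_{L^1(S_\rho)}$ for $x_2<\rho$. Consequently, for all $\delta\le\rho$ and all $\nu$,
\begin{align*}
\Phi(\nu,\delta)\le\int_0^T\|u_1\|_{L^\infty(S_\rho)}\|\partial_1u_1\|_{L^1(S_\rho)}\,dt\le\sqrt{M\eps}.
\end{align*}
Thus \eqref{eq:iff} holds, and Theorem~\ref{thm:iff} applies.
\end{proof}

\end{document}
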